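\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dw}{\partial_\omega}
\DeclareMathOperator{\avg}{avg}

\title[Whiskered tori with a frozen splitting]{A short proof of the
{\sl a posteriori} KAM theorem for whiskered tori in possibly ill-posed
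Hamiltonian partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of de la Llave and Sire according
to which a non-degenerate, approximately invariant whiskered torus of a
Hamiltonian PDE is close to an invariant one. The equation may be
ill-posed and its nonlinearity may lose derivatives.

The original proof rebuilds the invariant splitting, its smoothing
evolutions, a frame of the center bundle and the twist matrix after each
Newton step. Here all of them stay frozen at the initial approximation.
Once the linearized equation is bordered by finitely many unknown
functions, it has no small divisors and one Neumann series solves it.
The existence proof therefore needs no perturbation theory of bundles.
We also prove the other two conclusions of the theorem, the
non-degeneracy and the local uniqueness of the invariant torus. The only
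result quoted from KAM theory is R\"ussmann's estimate for the cohomology
equation with constant coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to simplify the proof of the main result of
de la Llave and Sire \cite[Theorem 3.5]{LS}, stated below as
Theorem~\ref{main}. It concerns a Hamiltonian equation $\dot u=\cX(u)$
which need not have solutions for general initial data. For a
Diophantine $\omega\in\RR^\ell$ one looks for a map $K$ from $\TT^\ell$
to the phase space such that
\begin{equation}\label{invariance}
\cF(K):=\dw K-\cX\circ K=0,\qquad \dw=\omega\cdot\partial_\theta .
\end{equation}
Suppose that $\cF(K_0)$ is small, that the linearization at $K_0$ is
hyperbolic and smoothing outside $2\ell$ center directions, and that a
twist condition holds. The theorem then gives a solution near $K_0$,
which is non-degenerate and locally unique. Its applications to the
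Boussinesq equation and system are in \cite[Sections 10, 11]{LS} and are
not revisited here.

\subsection{Relations with the literature}

The persistence of whiskered tori in finite dimensions is due to Graff
\cite{Graff} and Zehnder \cite{Zehnder}. The method of \cite{LS} comes
from \cite{LGJV,FLS}. It projects the Newton equation on a splitting
which is invariant for the \emph{current} approximation, so the
splitting has to be corrected along with the torus. Later a posteriori
theorems in finite dimensions, such as \cite{CCL,FHM}, also correct the
bundles at each step. In \cite{LS}, where there is no flow and the
perturbations are unbounded, this is the largest part of the work. The
paradifferential method of \cite{AS} avoids the Newton iteration, but it
is developed in finite dimensions and finite regularity. We know of no
proof of Theorem~\ref{main} other than the original one.

Several ideas used below are borrowed. The identities of
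Lemma~\ref{identities} and the frame of the center bundle are those of
\cite{LGJV,FLS,LS}. Berti and Bolle \cite{BB} showed that the tangential
equations can be separated from the normal ones without invariant normal
bundles; they use symplectic coordinates adapted to each approximation.
Bordering an operator to make it invertible is a classical device
\cite{SZ}. A Neumann series placed between two cohomology equations
occurs in the KAM theory of lattice equilibria \cite{Llave,HY}. The use
of two spaces is due to Henry \cite{Henry}, and the perturbation of
dichotomies through Green's functions is standard \cite{Coppel,Henry};
see \cite{DMS} for trichotomies. The derivation of uniqueness from an
interpolation inequality follows F\'ejoz \cite{Fejoz}.

\subsection{What is simplified}

The new step is Lemma~\ref{bordered}. It shows that the splitting, the
frame and the twist of $K_0$ suffice to solve the Newton equation at
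every nearby $K$, with a quadratic error. Consequently $K$ is the only
object that changes in the iteration, and no non-degeneracy condition
has to be propagated.

The theorem also asserts that the final torus has an invariant
splitting. We prove this once, after the torus has been found, by summing
a linear series, where \cite{LS} solves coupled nonlinear equations for
graphs and evolutions. The proof of uniqueness needs no iteration.

\subsection{Organization of the paper}

Section~\ref{sec:overview} explains the argument informally, and
Section~\ref{sec:framework} gives the hypotheses and the statement.
Existence is proved in Sections~\ref{sec:hyperbolic}--\ref{sec:iteration},
non-degeneracy in Section~\ref{sec:splitting} and uniqueness in
Section~\ref{sec:uniqueness}.

\section{Overview of the method}\label{sec:overview}

Let $E=\cF(K)$, $V=DK$ and $L_K=D\cF(K)$, and let $\Omega$ be the
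symplectic form. We want to solve $L_K\Delta=-E$ up to terms quadratic
in $E$. Neglecting terms which contain $DE$, one has
\[
L_K(V\xi)\approx V\dw\xi,\qquad
\Omega(V,L_Kw)\approx\dw\,\Omega(V,w).
\]
These two relations hold at the current $K$, they involve no splitting,
and they account for all the small divisors. Write $\Delta=V\xi+w$ and
take $a=\dw\xi$ as an unknown. The second relation determines
$\Omega(V,w)$ in advance, up to a constant. This suggests the system
\[
L_Kw+Va+Wb=-E,\qquad \dw\,\Omega(V,w)=-\Omega(V,E),\qquad \avg a=0,
\]
where $W$ consists of the $\ell$ center directions conjugate to the
\emph{initial} torus. The extra unknown $b$ makes room for the extra
equation, and it turns out to be quadratically small.

After the middle equation has been integrated, the system at $K=K_0$ is
solved, up to a small error, by explicit formulas for $w$ and $a$ which
lose no analyticity. Passing from $K_0$ to $K$ is then a small bounded
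perturbation, which a Neumann series absorbs.

\section{The precise framework and the result}\label{sec:framework}

\subsection{The evolution equation and the symplectic form}

We work in the setting of \cite[Section 3]{LS}.

\medskip\noindent{\bf H1.}
$X\hookrightarrow Y\hookrightarrow Z$ are complexifications of real
Hilbert spaces, with continuous inclusions, and $X$ is dense in $Y$. We
write $\langle\cdot,\cdot\rangle$ for the complex bilinear extension of
the scalar product of $Z$.

\medskip\noindent{\bf H2.}
$\cX=\cA+\cN$, where $\cA\in\cL(X,Z)$ and $\cN$ is analytic from an open
set $\cU\subset X$ to $Y$.

\medskip\noindent{\bf H3.}
$\Omega(u,v)=\langle u,Jv\rangle$, with $J\in\cL(X,Z)$, is antisymmetric
on $X$, and $u=0$ is the only vector of $X$ with $\Omega(u,X)=0$.

\medskip\noindent{\bf H4.}
There is an analytic $H:\cU\to\CC$ with $DH(u)v=\Omega(\cX(u),v)$.

\medskip
The form $\Omega$ is bounded on $Z\times X$, and we extend it to
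$X\times Z$ by antisymmetry. For rows of vectors $V,W$ we write
$\Omega(V,W)$ for the matrix $(\Omega(V_i,W_j))$, and likewise
$\langle V,W\rangle$. All data and all tori are real for real arguments.
Every construction below preserves this property.

\subsection{Analytic mappings and Diophantine frequencies}

Let $D_\rho=\{\theta\in\CC^\ell/\ZZ^\ell:|\mathrm{Im}\,\theta_i|<\rho\}$.
For a Banach space $F$, let $\cO_{\rho,F}$ be the space of bounded
analytic maps $D_\rho\to F$, with the supremum norm
$\|\cdot\|_{\rho,F}$. We drop indices which are clear from the context.
The average over $\TT^\ell$ is denoted by $\avg$.

For $\nu\ge\ell-1$, we write $\omega\in\cD(\kappa,\nu)$ if
$|\omega\cdot k|^{-1}\le\kappa|k|^\nu$ for all
$k\in\ZZ^\ell\setminus\{0\}$.

\begin{pro}[R\"ussmann \cite{Russmann}]\label{russmann}
Let $\omega\in\cD(\kappa,\nu)$ and let $f\in\cO_{\rho,\CC}$ have zero
average. Then $\dw v=f$ has a unique analytic solution $v=\dw^{-1}f$
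with zero average, and
$\|v\|_{\rho-h}\le C(\ell,\nu)\,\kappa h^{-\nu}\|f\|_\rho$ for
$0<h<\rho$.
\end{pro}

\subsection{Non-degeneracy assumptions}

For $K\in\cO_{\rho,X}$ with values in $\cU$, put $A_K=D\cX\circ K$ and
$L_K=\dw-A_K$. By a \emph{solution} of
\begin{equation}\label{variational}
\dot u=A_K(\theta+\omega t)\,u
\end{equation}
on an interval we mean a continuous $Z$-valued function which is locally
integrable in $X$, is continuous in $X$ off a finite set of times, and
satisfies the integrated equation in $Z$.

\begin{defi}[Spectral non-degeneracy]\label{ND1}
We require the following, with bounds uniform in $\theta\in D_\rho$.

\smallskip\noindent{\bf SD1.}
There are complementary projections
$\Pi^s_\theta,\Pi^c_\theta,\Pi^u_\theta$, which belong to
$\cO_{\rho,\cL(X)}$ and to $\cO_{\rho,\cL(Y)}$. Their ranges are denoted
by $X^j_\theta$ and $Y^j_\theta$.

\smallskip\noindent{\bf SD2.}
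$X^c_\theta$ has dimension $2\ell$, so that $Y^c_\theta=X^c_\theta$ by
density. The map $J_c:X^c_\theta\to(X^c_\theta)^*$,
$x\mapsto\Omega(\cdot,x)$, has a bounded inverse.

\smallskip\noindent{\bf SD3.}
There are operators $U^j_\theta(t):Y^j_\theta\to X^j_{\theta+\omega t}$,
defined for $t>0$, $t\in\RR$, $t<0$ when $j=s,c,u$ respectively, with
$U^j_{\theta+\omega t}(t')U^j_\theta(t)=U^j_\theta(t+t')$. Extended by
zero on the other two summands, they are analytic in $\theta$ and
strongly continuous in $t$ as operators from $Y$ to $X$. They are bounded
in $\cL(X)$ and in $\cL(Y)$ for $|t|\le1$. For $y\in Y$, the function
$U^j_\theta(t)y$, with the value $\Pi^j_\theta y$ at $t=0$, solves
\eqref{variational}. On the corresponding subspaces,
\begin{align*}
\|U^s_\theta(t)\|_{Y\to X}&\le C_h\,t^{-\alpha_1}e^{-\beta_1t}, && t>0,\\
\|U^u_\theta(t)\|_{Y\to X}&\le C_h\,|t|^{-\alpha_2}e^{-\beta_2|t|}, && t<0,\\
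\|U^c_\theta(t)\|_{X\to X}&\le C_h\,e^{\beta_3^\pm|t|}, && \pm t\ge0,
\end{align*}
where $\alpha_1,\alpha_2\in[0,1)$, $\beta_1>\beta_3^+>0$ and
$\beta_2>\beta_3^->0$.
\end{defi}

\begin{defi}[Twist]\label{ND2}
Let $N=\langle DK,DK\rangle^{-1}$ and $W=J_c^{-1}DK\,N$. That is,
$W(\theta)$ is the row of $\ell$ vectors of $X^c_\theta$ such that
\begin{equation}\label{defW}
\Omega(x,W)=\langle x,DK\rangle N\qquad\text{for all }x\in X^c_\theta .
\end{equation}
Let $S=N\langle DK,L_KW\rangle$. We require that $DK$, $N$ and $S$ be
defined and bounded on $D_\rho$, and that $\avg S$ be invertible.
\end{defi}

We write $K\in ND(\rho)$ when both definitions are satisfied.

\subsection{Statement of the result}

Given $K_0\in ND(\rho_0)$, let $B_r$ be the $r$-neighborhood of
$K_0(D_{\rho_0})$ in $X$. The \emph{condition numbers} of $K_0$ are
$\ell,\nu,\rho_0$, the constants in Definition~\ref{ND1}, and upper
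bounds for
\[
|\omega|,\quad |\cN|_{C^2(B_r)},\quad \|DK_0\|_{\rho_0,X},\quad
\|N_0\|_{\rho_0},\quad \|S_0\|_{\rho_0}
\]
and for the norms of $\cA$, $J$ and the inclusions in {\bf H1}.

\begin{thm}\label{main}
Assume {\bf H1}--{\bf H4} and let $\omega\in\cD(\kappa,\nu)$,
$\nu\ge\ell-1$. Let $K_0\in ND(\rho_0)$ satisfy $B_r\subset\cU$ and
$E_0=\cF(K_0)\in\cO_{\rho_0,Y}$. Fix $0<\delta\le\min(1,\rho_0/12)$ and
put
\[
\rho_\infty=\rho_0-6\delta,\qquad \sigma=|(\avg S_0)^{-1}|,\qquad
\gamma=\kappa\delta^{-\nu},\qquad \ep=\|E_0\|_{\rho_0,Y}.
\]
There is a constant $C$, depending only on the condition numbers, such
that if
\begin{equation}\label{small}
C\sigma^2\gamma^4\ep<1\qquad\text{and}\qquad C\sigma^2\gamma^2\ep<r,
\end{equation}
then the following hold.
\begin{itemize}
\item[{\bf A.}] Equation \eqref{invariance} has a solution $K_\infty$ with
$\|K_\infty-K_0\|_{\rho_\infty,X}\le C\sigma\gamma^2\ep$.
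\item[{\bf B.}] $K_\infty\in ND(\rho_\infty)$, with the same
$\alpha_1,\alpha_2$ as $K_0$. The projections, the other constants in
Definition~\ref{ND1} and $\avg S$ change by at most $C\sigma\gamma^2\ep$.
\item[{\bf C.}] Every solution $K$ of \eqref{invariance} with
$C\|K-K_0\|_{\rho_0/2,X}\le\min(r,\sigma^{-1}\kappa^{-2})$ equals
$K_\infty(\cdot+\tau)$ for some $\tau\in\RR^\ell$.
\end{itemize}
\end{thm}

The conditions \eqref{small} are those of \cite{LS}. Since
$\sigma\ge\|S_0\|^{-1}$, the estimate in {\bf A} implies the one in
\cite{LS}, which has $\sigma^2$ in place of $\sigma$. If $K_0$ is itself
a solution, then $K_\infty=K_0$, and {\bf C} is the uniqueness statement
for a pair of nearby solutions.

\begin{remark}\label{reading}
Some points are implicit or misprinted in the arXiv version of
\cite{LS}, whose numbering we use. We have read them as follows.

(i) The space $Z$ is that of \cite[Section 3.2.1]{LS}. It gives a meaning
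to {\bf H4} when $\cA X\not\subset Y$. Hypothesis {\bf H4} is used in the
proof in \cite{LS}, though the statement does not list it. We have also
completed the list of quantities on which $C$ depends.

(ii) The regularity of $U^j$ in $\theta$ and $t$ is assumed in
\cite[Lemma 5.1]{LS}. The short time bounds in $\cL(X)$ and $\cL(Y)$ are
stated there in the remarks after Definition 3.3; part {\bf A} does not
use them.

(iii) In $S$, the derivative $\dw$ acts on all of $W$, including
$J_c^{-1}$. This is what the identity for $S$ in \cite[Lemma 7.4]{LS}
requires when $J_c$ depends on $\theta$.

(iv) The factor $\sigma\gamma^2$ in {\bf B} is not displayed in
\cite{LS}, but it is present in the bound of \cite[Corollary 6.2]{LS}
through $\|K_\infty-K_0\|$. The uniqueness hypothesis is printed there
with the large factor on the wrong side; \cite[Section 8]{LS} uses it as
a smallness condition, as we do.

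(v) We understand ``embedding'' as the immersion property contained in
Definition~\ref{ND2}. As $K_\infty-K_0$ is $C^1$-small on $\TT^\ell$,
injectivity passes from $K_0$ to $K_\infty$ if $C$ is also allowed to
depend on the Lipschitz constant of $(K_0|_{\TT^\ell})^{-1}$.
\end{remark}

\subsection{Conventions for the proof}

From now on $C$ denotes various constants which depend only on the
condition numbers, and $O(x)$ means a quantity of norm at most $Cx$. The
Diophantine condition with $|k|=1$ gives $\gamma\ge\kappa\ge1/C$, and we
have seen that $\sigma\ge1/C$. By \eqref{small}, we may take
\[
\chi:=\sigma^2\gamma^4\ep\qquad\text{and}\qquad \sigma\gamma^2\ep/r
\]
as small as we need in terms of these constants. Until
Section~\ref{sec:periodic} we assume that
\begin{equation}\label{deltagamma}
\delta^{-1}\le C\gamma^2 .
\end{equation}
This is automatic if $\nu\ge1/2$, and so whenever $\ell\ge2$. The symbols
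$\Pi^j$, $U^j$, $W$ refer to $K_0$, and we write $A_0=A_{K_0}$,
$L_0=L_{K_0}$, $\Pi^h=\Pi^s+\Pi^u$.

\section{The linearized equation on the stable and unstable directions}
\label{sec:hyperbolic}

\subsection{Some symplectic identities}

By {\bf H4}, $\Omega(A_Ku,v)=D^2H(K)(u,v)$ is symmetric in $u,v\in X$.
Hence, for analytic $X$-valued maps $u,v$,
\begin{equation}\label{green}
\dw\,\Omega(u,v)=\Omega(L_Ku,v)+\Omega(u,L_Kv).
\end{equation}
The same formula holds along a line $\theta+\omega t$ for functions which
are continuous in $X$ and $C^1$ in $Z$. In particular, $\Omega(u,v)$ is
constant for two solutions of \eqref{variational}, provided that at each
time one of them is continuous in $X$.

\begin{lemma}\label{identities}
Let $V=DK$ and $E=\cF(K)$. Then
\begin{gather}
L_KV=DE,\qquad \avg\Omega(V,E)=0,\label{tangent}\\
\|\Omega(V,V)\|_{\rho-2h}\le
C\kappa h^{-\nu-1}\|V\|_{\rho,X}\|E\|_{\rho,Y}
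\qquad(0<2h<\rho).\label{isotropy}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $E=\cF(K)$ gives $L_KV=DE$. The formulas
\begin{align*}
2\Omega(\partial_iK,\partial_jK)
&=\partial_i\Omega(K,\partial_jK)-\partial_j\Omega(K,\partial_iK),\\
\Omega(\partial_iK,E)&=\Omega(\partial_iK,\dw K)+\partial_i(H\circ K)
\end{align*}
show that $\Omega(V,V)$ and $\Omega(V,E)$ have zero average. By
\eqref{green}, $\dw\Omega(V,V)=\Omega(DE,V)+\Omega(V,DE)$. Now apply
Cauchy's inequality and Proposition~\ref{russmann}.
\end{proof}

\begin{lemma}\label{center}
The space $X^c_\theta$ is $\Omega$-orthogonal to
$Y^s_\theta\oplus Y^u_\theta$, and $\Pi^c$ extends to an element of
$\cO_{\rho_0,\cL(Z,X)}$ of norm at most $C$. If $w$ is an analytic
section of $X^c$, so is $L_0w$.
\end{lemma}

\begin{proof}
For $x\in X^c_\theta$ and $y\in Y^s_\theta$ we have
$\Omega(x,y)=\Omega(U^c_\theta(t)x,U^s_\theta(t)y)$, which tends to $0$
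as $t\to\infty$ because $\beta_1>\beta_3^+$. The unstable case is
symmetric. Thus $\Pi^cz=J_c^{-1}\Omega(\cdot,z)$ for $z\in Y$, and this
formula defines the extension to $Z$. It is analytic, since in a local
analytic frame $M$ of $X^c$ it reads
\begin{equation}\label{projection}
\Pi^cz=M\,\Omega(M,M)^{-1}\Omega(M,z).
\end{equation}
Finally, $L_0w(\theta)$ is the limit in $Z$, as $t\to0$, of the vectors
$t^{-1}\big(w(\theta+\omega t)-U^c_\theta(t)w(\theta)\big)$. These are
fixed by $\Pi^c_{\theta+\omega t}$, so the limit is fixed by
$\Pi^c_\theta$.
\end{proof}

\subsection{The Green operator}

Let $G_\theta(t)=U^s_\theta(t)$ for $t>0$ and
$G_\theta(t)=-U^u_\theta(t)$ for $t<0$. The function $G_\theta(t)y$
solves $\dot u=A_0u$ on each half-line and jumps by $\Pi^h_\theta y$ at
$0$. Hence, by Fubini's theorem,
\begin{equation}\label{duhamel}
u(t)=\int_\RR G_{\theta+\omega s}(t-s)g(s)\,ds
\quad\text{satisfies}\quad \dot u=A_0u+\Pi^hg
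\end{equation}
in integrated form, for $g$ bounded and continuous in $Y$. Define
\[
\cG f(\theta)=\int_\RR G_{\theta-\omega t}(t)f(\theta-\omega t)\,dt .
\]

\begin{lemma}\label{greenop}
For $\rho\le\rho_0$, the operator $\cG:\cO_{\rho,Y}\to\cO_{\rho,X}$ has
norm at most $C$, and $\Pi^c\cG=0$, $L_0\cG=\Pi^h$. If
$w\in\cO_{\rho,X}$ and $L_0w\in\cO_{\rho,Y}$, then $\cG L_0w=\Pi^hw$.
\end{lemma}

\begin{proof}
The first assertions follow from the integrability of the stable and
unstable rates and from \eqref{duhamel}.

For the last one, let $v=\Pi^hw-\cG L_0w$. It is a bounded section of
$X^s\oplus X^u$, and $L_0v=\Pi^cL_0w-L_0\Pi^cw$ is a section of $X^c$ by
Lemma~\ref{center}. For $x\in X^s_\theta$, the function
$\Omega(v(\theta+\omega t),U^s_\theta(t)x)$ is therefore constant, by
\eqref{green} and orthogonality. It tends to $0$ as $t\to\infty$, so
$\Omega(v(\theta),x)=0$. The same holds for $x\in X^u_\theta$ by
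reversing time, and for $x\in X^c_\theta$ by orthogonality. Hence $v=0$
by {\bf H3}.
\end{proof}

\section{Solution of the linearized invariance equation}
\label{sec:linearized}

\subsection{A basis of the center subspace}

The following lemma concerns only $K_0$. Put $V_c=\Pi^cDK_0$ and
$\Gamma=\Omega(V_c,W)$.

\begin{lemma}\label{frame}
On $D_{\rho_0-\delta}$, the vectors $(V_c,W)$ form a basis of $X^c$, and
$\Pi^c=V_cP+WQ$ with $P,Q:Z\to\CC^\ell$ analytic in $\theta$ and of norm
at most $C$. Write $L_0W=V_cT+WR$. Then
\[
DK_0-V_c,\quad \Gamma-\Id,\quad T-S_0,\quad R
\qquad\text{are }O(\gamma^4\ep).
\]
In particular, $\|T\|\le C$ and $|(\avg T)^{-1}|\le2\sigma$.
\end{lemma}

\begin{proof}
On $D_{\rho_0-\delta/2}$, Lemma~\ref{greenop} gives
$DK_0-V_c=\cG DE_0=O(\ep/\delta)$. By \eqref{defW}, $W=O(1)$ and
$\Gamma=\langle V_c,DK_0\rangle N_0=\Id+O(\ep/\delta)$. On
$D_{\rho_0-\delta}$ we then have $\dw\Gamma=O(\ep/\delta^2)$ and, by
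\eqref{isotropy}, $\Omega(V_c,V_c)=O(\gamma\ep/\delta)$. By
\eqref{deltagamma} all these errors are $O(\zeta)$, where
$\zeta=\gamma^4\ep$ is small. So for $M=(V_c,W)$ the matrix
\[
\Omega(M,M)=\begin{pmatrix}0&\Id\\-\Id&\Omega(W,W)\end{pmatrix}+O(\zeta)
\]
has an inverse of norm at most $C$. Since $\dim X^c=2\ell$, $M$ is a
basis, and \eqref{projection} gives $P$ and $Q$.

By Lemma~\ref{center}, $L_0W$ lies in $X^c$, so $T$ and $R$ are defined.
By orthogonality and \eqref{green},
\[
\Omega(V_c,L_0W)=\Omega(DK_0,L_0W)=\dw\Gamma-\Omega(DE_0,W)=O(\zeta).
\]
The left side is $\Omega(V_c,V_c)T+\Gamma R$, whence
$|R|\le C\zeta(1+|T|)$ at each point. Applying
$N_0\langle DK_0,\cdot\rangle$ to $L_0W=V_cT+WR$ now gives
$|T-S_0|\le C\zeta(1+|T|)$. Thus $|T|\le C$ and the estimates follow. The
bound on $(\avg T)^{-1}$ holds because $\sigma\zeta\le C\chi$.
\end{proof}

\subsection{The bordered equation}

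Call $K$ \emph{admissible} on $D_\rho$ if $\rho\le\rho_0-\delta$ and
\[
\|K-K_0\|_{\rho,X}\le r/2,\qquad
\|K-K_0\|_{\rho,X}+\|DK-DK_0\|_{\rho,X}\le c_0/\sigma .
\]
The constant $c_0>0$ depends only on the condition numbers and is fixed
in the next proof. Nothing is assumed about the linearized dynamics
at $K$.

\begin{lemma}\label{bordered}
Let $K$ be admissible on $D_\rho$ and $V=DK$. Given $f\in\cO_{\rho,Y}$
and $p\in\cO_{\rho,\CC^\ell}$, there are analytic maps $w:D_\rho\to X$
and $a,b:D_\rho\to\CC^\ell$ such that
\begin{gather}
L_Kw+Va+Wb=f,\qquad \Omega(V,w)-p\ \text{ is constant},\qquad
\avg a=0,\label{system}\\
\|w\|_{\rho,X}+\|a\|_\rho\le C\sigma\big(\|f\|_{\rho,Y}+\|p\|_\rho\big).
\notag
\end{gather}
Moreover $\|\Omega(V,W)^{-1}\|_\rho\le2$.
\end{lemma}

\begin{proof}
For $(u,y)\in\cO_{\rho,Y}\times\cO_{\rho,\CC^\ell}$ put
\[
w=\cG u+W(y+k),\qquad a=Pu-T(y+k),
\]
where the constant $k=(\avg T)^{-1}\avg(Pu-Ty)$ makes $\avg a=0$. Then
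$k,w,a$ are linear in $(u,y)$ and bounded by $C\sigma\|(u,y)\|$. Set
$b=Qu-R(y+k)-\dw y$; we need no bound on $b$. Since
$u=\Pi^hu+V_cPu+WQu$, Lemmas~\ref{center}, \ref{greenop} and~\ref{frame}
give
\[
L_0w+V_ca+Wb=u,\qquad \Omega(V_c,w)=\Gamma(y+k).
\]
Now $L_K=L_0-B$, where $B=D\cN\circ K-D\cN\circ K_0$ has norm at most
$C\|K-K_0\|$ in $\cL(X,Y)$. Therefore
\begin{align*}
L_Kw+Va+Wb&=u+\big[(V-V_c)a-Bw\big],\\
\Omega(V,w)-k&=y+\big[(\Gamma-\Id)(y+k)+\Omega(V-V_c,w)\big].
\end{align*}
The two brackets define a linear operator on
$\cO_{\rho,Y}\times\cO_{\rho,\CC^\ell}$ of norm at most
\[
C\sigma\,(c_0/\sigma+\gamma^4\ep)\le C(c_0+\chi)\le1/2,
\]
if $c_0$ and $\chi$ are small. By the Neumann series, the right sides
equal $(f,p)$ for some $(u,y)$ with $\|(u,y)\|\le2\|(f,p)\|$. Finally,
$\Omega(V,W)=\Gamma+\Omega(V-V_c,W)=\Id+O(c_0+\chi)$.
\end{proof}

\subsection{The Newton correction}

\begin{pro}\label{step}
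Let $K$ be admissible on $D_\rho$, with $E=\cF(K)\in\cO_{\rho,Y}$. Let
$0<h\le\delta$, $2h<\rho$, and put $e=\|E\|_{\rho,Y}$,
$g=\kappa h^{-\nu}$. There is $\Delta\in\cO_{\rho-2h,X}$ with
\[
\|\Delta\|_{\rho-2h,X}\le C\sigma g^2e,\qquad
\|L_K\Delta+E\|_{\rho-2h,Y}\le C\sigma g^2h^{-1}e^2 .
\]
\end{pro}

\begin{proof}
By \eqref{tangent}, $p=-\dw^{-1}\Omega(V,E)$ is defined, and
$\|p\|_{\rho-h}\le Cge$. Apply Lemma~\ref{bordered} on $D_{\rho-h}$ with
$f=-E$. Then $w$ and $a$ are $O(\sigma ge)$, and $\xi=\dw^{-1}a$ is
$O(\sigma g^2e)$ on $D_{\rho-2h}$. Put $\Delta=w+V\xi$. By
\eqref{tangent} and \eqref{system},
\[
L_K\Delta+E=DE\,\xi-Wb .
\]
Since $DE=O(e/h)$, it remains to bound $b$. By \eqref{green} and the
choice of $p$,
\[
\Omega(V,L_Kw)=\dw p-\Omega(DE,w)=-\Omega(V,E)-\Omega(DE,w).
\]
So when $\Omega(V,\cdot)$ is applied to the first equation of
\eqref{system}, the terms linear in $E$ cancel, and we are left with
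\[
\Omega(V,W)\,b=\Omega(DE,w)-\Omega(V,V)\,a .
\]
By \eqref{isotropy}, $b=O(\sigma g^2h^{-1}e^2)$ on $D_{\rho-2h}$.
\end{proof}

\section{Nash--Moser iteration}\label{sec:iteration}

We prove part {\bf A} in a slightly stronger form: there is a solution
$K_\infty$ with
\begin{equation}\label{limit}
\|K_\infty-K_0\|_{\rho_0-4\delta,X}\le C\sigma\gamma^2\ep,\qquad
\|DK_\infty-DK_0\|_{\rho_0-4\delta,Z}\le C\chi .
\end{equation}

\subsection{Convergence}\label{sec:convergence}

Let $h_n=2^{-n-1}\delta$, $s_0=\rho_0-\delta$ and $s_{n+1}=s_n-3h_n$, so
that $s_n$ decreases to $\rho_0-4\delta$. Let $q=2^{4\nu+1}$. We
construct $K_n$, admissible on $D_{s_n}$, with
\[
e_n:=\|\cF(K_n)\|_{s_n,Y}\le(2q)^{-n}\ep .
\]
This holds for $n=0$. Given $K_0,\dots,K_n$, let $K_{n+1}=K_n+\Delta_n$,
where $\Delta_n$ comes from Proposition~\ref{step} with $h=h_n$. By
Cauchy's inequality and \eqref{deltagamma},
\[
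\|\Delta_n\|_{s_{n+1},X}\le C2^{-n}\sigma\gamma^2\ep,\qquad
\|D\Delta_n\|_{s_{n+1},X}\le C2^{-n}\sigma\gamma^4\ep=C2^{-n}\chi/\sigma,
\]
with $C$ independent of $n$. Summing these bounds shows that $K_{n+1}$
is admissible. Next,
\begin{multline*}
\cF(K_{n+1})=\big[\cF(K_n)+L_{K_n}\Delta_n\big]\\
-\big[\cN(K_{n+1})-\cN(K_n)-D\cN(K_n)\Delta_n\big].
\end{multline*}
Proposition~\ref{step}, Taylor's formula and \eqref{deltagamma} give
\[
e_{n+1}\le C\sigma^2\gamma^4q^ne_n^2\le C\chi\,e_n\le e_n/(2q),
\]
which closes the induction. The $K_n$ converge in
$\cO_{\rho_0-4\delta,X}$ to a map $K_\infty$ satisfying \eqref{limit}.
Since $\cF(K_n)\to\cF(K_\infty)$ pointwise in $Z$, we have
$\cF(K_\infty)=0$.

\subsection{Periodic orbits with $\nu<1/2$}\label{sec:periodic}

Only in the case $\ell=1$, $\nu<1/2$ can \eqref{deltagamma} fail. Let
$\delta_*=c/\kappa$, where $c>0$ is small in terms of the condition
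numbers; in particular $\delta_*\le\min(1,\rho_0/12)$. For
$\delta\ge\delta_*$, \eqref{deltagamma} holds. For $\delta<\delta_*$, we
apply Section~\ref{sec:convergence} with $\delta_*$ in place of $\delta$.
It gives a solution $K_0+\Delta$ on $D_{\rho_0-h}$, $h=4\delta_*$, with
$\Delta=O(\sigma\gamma^2\ep)$. We extend it to $D_{\rho_0}$.

We have $L_0\Delta=f(\Delta)$, where
\[
f(v)=-E_0+\cN(K_0+v)-\cN(K_0)-D\cN(K_0)v .
\]
Let $\varphi(t)=h^{-1}e^{-\pi t^2/h^2}$ and
$\psi(t)=1_{t>0}-\int_{-\infty}^t\varphi$. Then $\|\psi\|_{L^1}\le h$ and
$\Delta=\varphi*\Delta+\psi*D\Delta$. By Lemma~\ref{greenop}, $\Delta$ is
a fixed point of
\[
v\longmapsto\Pi^c(\varphi*\Delta)+\cG f(v)
+\omega^{-1}\Pi^c\big(\psi*(A_0v+f(v))\big).
\]
The first term does not depend on $v$. It is analytic and
$O(\sigma\gamma^2\ep)$ on $D_{\rho_0}$, because
$|\varphi(t+iy)|\le e^\pi\varphi(t)$ for $|y|\le h$. On a ball of radius
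$C\sigma\gamma^2\ep$ the map has Lipschitz constant at most
$C(c+\chi)\le1/2$. It is thus a contraction of such a ball, both in
$\cO_{\rho_0,X}$ and in $\cO_{\rho_0-h,X}$. The fixed point in the first
space extends $\Delta$, and \eqref{invariance} persists by analytic
continuation. As $D\Delta=\omega^{-1}(A_0\Delta+f(\Delta))$, both bounds
in \eqref{limit} hold. This completes the proof of {\bf A}. \qed

\section{Perturbation of the invariant splitting}\label{sec:splitting}

\begin{lemma}\label{rough}
Let $\rho\le\rho_0$ and let $B\in\cO_{\rho,\cL(X,Y)}$ have norm at most
$\eta$, where $\eta>0$ is small in terms of the condition numbers. Then
$\tilde A=A_0+B$ satisfies {\bf SD1}--{\bf SD3} on $D_\rho$ with the same
$\alpha_1,\alpha_2$. The projections and the other constants change by
$O(\eta)$.
\end{lemma}

\begin{proof}
Let $\beta_3=\min(\beta_3^+,\beta_3^-)$. Since $U^c$ preserves $\Omega$
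and $J_c^{-1}$ is bounded, we have
$\|U^c_\theta(t)\|\le C\|U^c_{\theta+\omega t}(-t)\|$. Hence
$\|U^c_\theta(t)\|\le Ce^{\beta_3|t|}$ for all $t$. Let $\lambda$ be the
midpoint of the interval $(\beta_3,\min(\beta_1,\beta_2))$.

\smallskip\noindent{\bf Step 1. Two Green's functions.}
The kernels
\[
G^+=G+1_{t>0}\,U^c,\qquad G^-=G-1_{t<0}\,U^c
\]
jump by $\Id$ at $t=0$. The operators $e^{\mp\lambda t}G^\pm_\theta(t)$
are bounded by $C$ in $\cL(X)$ and $\cL(Y)$, and by $Cm^\pm(t)$ in
$\cL(Y,X)$, where for $t>0$
\begin{align*}
m^-(t)&=t^{-\alpha_1}e^{-(\beta_1-\lambda)t},&
m^-(-t)&=(1+t^{-\alpha_2})e^{-(\lambda-\beta_3)t},\\
m^+(-t)&=t^{-\alpha_2}e^{-(\beta_2-\lambda)t},&
m^+(t)&=(1+t^{-\alpha_1})e^{-(\lambda-\beta_3)t}.
\end{align*}
So \eqref{duhamel} holds with $G^\pm,\Id$ in place of $G,\Pi^h$ whenever
$e^{\mp\lambda t}g\in L^1(\RR,Y)$. The integral converges in $Y$ for all
$t$, and it is continuous in $X$ wherever $g$ is locally bounded.

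Let $m=m^\pm$ and $m_\mu(t)=e^{\mu|t|}m(t)$. For small $\mu>0$ we claim
that
\begin{equation}\label{convolution}
(m*m_\mu)(t)\le C\min(1+|t|,\mu^{-1})\,m_\mu(t).
\end{equation}
By symmetry take $t>0$. Both $m$ and $m_\mu$ are integrable and decrease
on $(0,\infty)$. So the ranges $s<0$ and $s>t$ contribute at most
$Cm_\mu(t)$ to $\int m(t-s)m_\mu(s)\,ds$. For $0<s<t$, put
$s'=\min(s,t-s)$. Since $\max(s,t-s)\ge t/2$, the integrand is at most
$2m_\mu(t)(1+(s')^{-\alpha_1})e^{-\mu s'}$. Integration gives
\eqref{convolution}.

\smallskip\noindent{\bf Step 2. The perturbed evolutions.}
Consider the associative product
\[
(F\star F')_\theta(t)=\int_\RR
F_{\theta+\omega s}(t-s)\,B(\theta+\omega s)\,F'_\theta(s)\,ds,
\]
with the integral taken in the strong sense, and put
\[
\tilde G^\pm=G^\pm+G^\pm\star G^\pm+G^\pm\star G^\pm\star G^\pm+\cdots .
\]
Take $\mu=C'\eta$ with $C'$ large. By \eqref{convolution}, the $n$-th
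term is at most $C2^{-n}e^{\pm\lambda t}m^\pm_\mu(t)$ in $\cL(Y,X)$. The
sum is therefore analytic in $\theta$ and strongly continuous in
$t\neq0$. The difference $\Xi^\pm=\tilde G^\pm-G^\pm$ equals both
$G^\pm\star\tilde G^\pm$ and $\tilde G^\pm\star G^\pm$, and
\begin{gather}
\|\Xi^\pm_\theta(t)\|_{Y\to X}\le
C\eta\,(1+|t|)\,e^{\pm\lambda t}m^\pm_\mu(t)\qquad(t\ne0),\label{Xi1}\\
\|\Xi^\pm_\theta(t)\|_{Y\to Y}+\|\Xi^\pm_\theta(t)\|_{X\to X}\le C\eta
\qquad(|t|\le1).\label{Xi2}
\end{gather}
Here \eqref{Xi1} follows from \eqref{convolution}. For \eqref{Xi2}, use
the first product with the bound of $G^\pm$ in $\cL(Y)$, and the second
with its bound in $\cL(X)$. These integrals also converge at $t=0$, where
they define $\Xi^\pm_\theta(0)$, analytic in $\theta$.

By \eqref{duhamel}, $\tilde G^\pm_\theta(t)y$ solves $\dot u=\tilde Au$
on each half-line and jumps by $y$ at $0$. Define
\begin{align*}
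\tilde U^s&=\tilde G^-=U^s+\Xi^- &&(t>0),\\
\tilde U^u&=-\tilde G^+=U^u-\Xi^+ &&(t<0),\\
\tilde U^c&=\tilde G^+-\tilde G^-=U^c+\Xi^+-\Xi^- &&(t\in\RR).
\end{align*}
Then each $\tilde U^j_\theta(t)y$ is a solution. Call its value at $t=0$
$\tilde\Pi^j_\theta y$. The three operators $\tilde\Pi^j$ add up to
$\Id$, and $\tilde\Pi^j=\Pi^j+O(\eta)$ in $\cL(X)$ and in $\cL(Y)$.

\smallskip\noindent{\bf Step 3. Uniqueness of solutions.}
We claim that a solution of $\dot u=\tilde Au$ on $\RR$ vanishes if
$e^{\mp\lambda t}u\in L^1(\RR,X)$ for one of the two signs.

Suppose first that $B=0$. Let $t_0$ be a time at which $u$ is continuous
in $X$, let $x\in X^j_{\theta+\omega t_0}$, and let
$v(t)=U^j_{\theta+\omega t_0}(t-t_0)x$. By the choice of $\lambda$, we
have $\|v(t)\|_X\le\mathrm{const}\cdot e^{\mp\lambda t}$ near one
infinite end of the interval where $v$ is defined. The constant
$\Omega(u,v)$ is integrable near that end, so it is zero. By {\bf H3},
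$u(t_0)=0$.

In general, let $u_1$ be given by \eqref{duhamel} with the kernel $G^\pm$
and $g=Bu$. The case $B=0$ applies to $u-u_1$, so $u=u_1$. But the
weighted $L^1$ norm of $u_1$ is at most $C\eta$ times that of $u$. Hence
$u=0$.

\smallskip\noindent{\bf Step 4. The splitting.}
Say that a solution of $\dot u=\tilde Au$ on $[0,\infty)$ has type $s$,
and one on $(-\infty,0]$ has type $u$, if $e^{\lambda|t|}\|u\|_X$ is
integrable. Say that a solution on $\RR$ has type $c$ if
$e^{-\lambda|t|}\|u\|_X$ is integrable. Thus $\tilde U^j_\theta(t)y$ has
type $j$.

Suppose that $v^s,v^c,v^u$ have the indicated types and that their values
at $0$ add up to zero. Join $v^s$ on $t\ge0$ to $-v^c-v^u$ on $t\le0$.
Also join $v^s+v^c$ on $t\ge0$ to $-v^u$ on $t\le0$. Both functions
vanish by Step 3, so $v^s,v^c,v^u$ all vanish. Consequently, if $v$ has
type $j$ and $v(0)=y\in Y$, then $v=\tilde U^j_\theta(\cdot)y$ and
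$\tilde\Pi^i_\theta y=0$ for $i\neq j$.

Apply this to $v=\tilde U^j_\theta(t_0+\cdot)y$, at the phase
$\theta+\omega t_0$. For $t_0=0$ it shows that the $\tilde\Pi^j$ are
complementary projections. For other $t_0$ it gives the invariance of
their ranges and the cocycle property. The latter also gives the strong
continuity of $\tilde U^c$ at $t=0$.

Projections at distance less than $1$ have the same rank. So
$\tilde\Pi^c_\theta:X^c_\theta\to\tilde X^c_\theta$ is an isomorphism,
$O(\eta)$-close to the identity, and {\bf SD2} follows. The short time
bounds follow from \eqref{Xi2}. Finally, let $y\in\tilde Y^j_\theta$, so
that $\|\Pi^j_\theta y\|\le(1+C\eta)\|y\|$. By \eqref{Xi1}, and by
\eqref{Xi2} when $j=c$ and $|t|\le1$, the vector $\tilde U^j_\theta(t)y$
obeys the original rate in {\bf SD3} multiplied by
\[
1+C\eta(1+|t|)e^{\mu|t|}\le(1+C\eta)\,e^{(C+C')\eta|t|}.
\]
This changes $C_h$, $\beta_1$, $\beta_2$ and $\beta_3^\pm$ by $O(\eta)$.
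\end{proof}

\begin{proof}[Proof of part {\bf B}]
Apply Lemma~\ref{rough} on $D_{\rho_0-4\delta}$ with
$B=A_{K_\infty}-A_0$ and $\eta=C\sigma\gamma^2\ep$. This gives the
assertions about Definition~\ref{ND1}.

For the twist, note that $W=M\,\Omega(M,M)^{-1}\langle M,DK\rangle N$ for
any basis $M$ of the center space. For $K_\infty$ we may take $M$ to be
the image under $\tilde\Pi^c_\theta$ of an orthonormal basis of
$X^c_\theta$. Thus $N(\theta)$ and $W(\theta)$ are uniformly Lipschitz
functions of $DK(\theta)\in Z^\ell$ and of the center projection, near
their values at $K_0$. By \eqref{limit}, $N_\infty$ and $W_\infty$ are
analytic and bounded on $D_{\rho_0-4\delta}$. By Cauchy's inequality,
$DK_\infty$ and $S_\infty$ are bounded on $D_{\rho_\infty}$. Since
$\rho_0-4\delta\ge2\rho_0/3$, Cauchy's inequality also shows that $DK$,
$N$, $W$ and $S$ change by $O(\eta)$ on $D_{\rho_0/2}$. As
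$\sigma\eta\le C\chi$, the matrix $\avg S_\infty$ has an inverse of norm
at most $2\sigma$.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

We prove part {\bf C}. Let $\rho=\rho_0/2$. We have just seen that the
condition numbers of $K_\infty$ on $D_\rho$ are controlled by those of
$K_0$. In this section $\cG,W,P,Q$ refer to $K_\infty$. Its error is
zero, so Lemma~\ref{frame} holds on all of $D_\rho$, with
$V_c=V:=DK_\infty$, $T=S_\infty$ and $R=0$. By \eqref{small},
\eqref{limit} and the hypothesis on $K$, the number
$d=\|K-K_\infty\|_{\rho,X}$ is as small a multiple of
$\min(r,\sigma^{-1}\kappa^{-2})$ as we need.

We first fix the phase. For $\tau\in\RR^\ell$ let
$\Phi(\tau)=\avg P\big(K(\cdot+\tau)-K_\infty\big)$. Since $PV=\Id$, we
have $\Phi(0)=O(d)$ and $D\Phi(\tau)=\Id+O(d+|\tau|)$. Hence
$\tau\mapsto\tau-\Phi(\tau)$ is a contraction of a ball of radius $Cd$.
Let $\tau$ be its fixed point and $\Delta=K(\cdot+\tau)-K_\infty$. Then
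$\|\Delta\|_\rho\le Cd$ and $\avg P\Delta=0$.

Both tori solve \eqref{invariance}. By Taylor's formula,
$f=L_{K_\infty}\Delta$ satisfies $\|f\|_{s,Y}\le C\|\Delta\|_{s,X}^2$ for
$s\le\rho$. By Lemma~\ref{greenop}, $\Delta=\cG f+V\xi+Wy$ with
$\xi=P\Delta$ and $y=Q\Delta$. Applying $L_{K_\infty}$ we find
\[
\dw y=Qf,\qquad \dw\xi+S_\infty y=Pf,\qquad \avg\xi=0 .
\]
By Proposition~\ref{russmann}, the first equation bounds $y-\avg y$ by
$C\kappa\|f\|_{2\rho/3}$ on $D_{\rho/2}$. The average of the second
equation bounds $\avg y$ by $C\sigma\kappa\|f\|_{2\rho/3}$. One more use
of Proposition~\ref{russmann} bounds $\xi$, and we obtain
\[
\|\Delta\|_{\rho/3}\le C\sigma\kappa^2\|\Delta\|_{2\rho/3}^2
\le C\sigma\kappa^2\|\Delta\|_{\rho}\,\|\Delta\|_{\rho/3}.
\]
The last step is Hadamard's three lines theorem, applied for
$\theta\in D_{2\rho/3}$ to
$z\mapsto\Delta(\mathrm{Re}\,\theta+z\,\mathrm{Im}\,\theta)$ on the strip
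$\frac12\le\mathrm{Im}\,z\le\frac32$. Since
$C\sigma\kappa^2\|\Delta\|_\rho<1$, the map $\Delta$ vanishes on
$D_{\rho/3}$, and hence identically. This completes the proof of
Theorem~\ref{main}. \qed

\begin{thebibliography}{LGJV05}

\bibitem[AS23]{AS} T.~Alazard and C.~Shao,
\emph{KAM via standard fixed point theorems}, arXiv:2312.13971.

\bibitem[BB15]{BB} M.~Berti and P.~Bolle,
\emph{A Nash--Moser approach to KAM theory}, in: Hamiltonian partial
differential equations and applications, Fields Inst. Commun. 75, 2015,
255--284.

\bibitem[CCL19]{CCL} R.~Calleja, A.~Celletti and R.~de la Llave,
\emph{Existence of whiskered KAM tori of conformally symplectic systems},
arXiv:1901.07483.

\bibitem[Cop78]{Coppel} W.~A.~Coppel,
\emph{Dichotomies in stability theory}, Lecture Notes in Math. 629,
Springer, 1978.

\bibitem[DMS13]{DMS} A.~Ducrot, P.~Magal and O.~Seydi,
\emph{Persistence of exponential trichotomy for linear operators: a
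Lyapunov--Perron approach}, arXiv:1311.2713.

\bibitem[F\'ej10]{Fejoz} J.~F\'ejoz,
\emph{A simple proof of the invariant torus theorem}, arXiv:1005.5604.

\bibitem[FHM24]{FHM} \'A.~Fern\'andez-Mora, A.~Haro and J.-M.~Mondelo,
\emph{On the convergence of flow map parameterization methods for
whiskered tori in quasi-periodic Hamiltonian systems}, arXiv:2411.11772.

\bibitem[FLS09]{FLS} E.~Fontich, R.~de la Llave and Y.~Sire,
\emph{Construction of invariant whiskered tori by a parameterization
method. Part I: Maps and flows in finite dimensions}, J. Differential
Equations 246 (2009), 3136--3213.

\bibitem[Gra74]{Graff} S.~M.~Graff,
\emph{On the conservation of hyperbolic invariant tori for Hamiltonian
systems}, J. Differential Equations 15 (1974), 1--69.

\bibitem[HY26]{HY} X.~He and Z.~You,
\emph{KAM theory for quasi-periodic equilibrium of generalized
Frenkel--Kontorova model in $\ZZ^d$}, arXiv:2611.08885.

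\bibitem[Hen81]{Henry} D.~Henry,
\emph{Geometric theory of semilinear parabolic equations}, Lecture Notes
in Math. 840, Springer, 1981.

\bibitem[Lla08]{Llave} R.~de la Llave,
\emph{KAM theory for equilibrium states in 1-D statistical mechanics
models}, Ann. Henri Poincar\'e 9 (2008), 835--880.

\bibitem[LGJV05]{LGJV} R.~de la Llave, A.~Gonz\'alez, \`A.~Jorba and
J.~Villanueva, \emph{KAM theory without action-angle variables},
Nonlinearity 18 (2005), 855--895.

\bibitem[LS19]{LS} R.~de la Llave and Y.~Sire,
\emph{An a posteriori KAM theorem for whiskered tori in Hamiltonian
partial differential equations with applications to some ill-posed
equations}, Arch. Ration. Mech. Anal. 231 (2019), 971--1044;
arXiv:1602.03775.

\bibitem[R\"us75]{Russmann} H.~R\"ussmann,
\emph{On optimal estimates for the solutions of linear partial
differential equations of first order with constant coefficients on the
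torus}, in: Dynamical systems, theory and applications, Lecture Notes in
Phys. 38, Springer, 1975, 598--624.

\bibitem[SZ07]{SZ} J.~Sj\"ostrand and M.~Zworski,
\emph{Elementary linear algebra for advanced spectral problems},
Ann. Inst. Fourier 57 (2007), 2095--2141.

\bibitem[Zeh76]{Zehnder} E.~Zehnder,
\emph{Generalized implicit function theorems with applications to some
small divisor problems, II}, Comm. Pure Appl. Math. 29 (1976), 49--111.

\end{thebibliography}

\end{document}
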